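\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Gradient bounds in one step]
{Gradient bounds in one step and large time behavior
of asymmetric parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Ley and Nguyen on uniform gradient
bounds and large time behavior for weakly coupled systems which mix uniformly
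elliptic equations with degenerate superlinear ones. We add a large constant to
the solution before taking its logarithm. A single doubling of variables then
gives a Harnack inequality, which contains both the oscillation bound and the
gradient bound, for both types of equations, in the stationary and in the
evolution case. Convergence follows by comparison with explicit barriers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior as $t\to+\infty$ of the solution
$u=(u_1,\dots,u_m)$ of
\begin{equation}\label{C}
\frac{\partial u_i}{\partial t}+F_i[u]=0\ \text{ in }\T^N\times(0,+\infty),
\qquad u_i(\cdot,0)=u_{0i},\qquad 1\le i\le m,
\end{equation}
where $\T^N=\R^N/\Z^N$,
\[
F_i[u]:=-\tr(A_i(x)D^2u_i)+H_i(x,Du_i)+\sum_{j=1}^m d_{ij}u_j,
\]
and the matrix $\cD=(d_{ij})$ is monotone and irreducible. Ley and
Nguyen~\cite{ln16} proved that
\begin{equation}\label{conv}
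u_i(x,t)+ct\to v_i(x)\quad\text{uniformly as }t\to+\infty,
\end{equation}
where $c\in\R$ and the Lipschitz function $v$ solve the ergodic problem
\begin{equation}\label{Erg}
F_i[v]=c\ \text{ in }\T^N,\qquad 1\le i\le m.
\end{equation}
Their theorem covers \emph{asymmetric} systems, the model being
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t u_1-\tr(A_1(x)D^2u_1)+\langle b(x),Du_1\rangle+\ell_1(x)+u_1-u_2=0,\\[1mm]
\partial_t u_2-\tr(A_2(x)D^2u_2)+|Du_2|^2+\ell_2(x)+u_2-u_1=0,
\end{array}\right.
\end{equation}
with $A_1>0$ and $A_2\ge0$. Most of the work lies in a gradient bound,
independent of $\e>0$, for
\begin{equation}\label{AE}
\e\phi_i+F_i[\phi]=0\ \text{ in }\T^N,\qquad 1\le i\le m.
\end{equation}
We reprove the gradient bound (Theorem~\ref{thm:grad}), the solvability
of~\eqref{Erg} (Theorem~\ref{thm:erg}), and the well-posedness of~\eqref{C}
together with~\eqref{conv} (Corollary~\ref{cor:main}). We allow any number of
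equations, and our assumptions are implied by those of~\cite{ln16}.
\smallskip

Let us describe the obstacle. To exploit superlinearity, one
passes to $w=\log U$, where $U=\phi-\min\phi+1$, and studies the maximum of
$w(x)-w(y)-\Psi(|x-y|)$. To exploit ellipticity, one takes $\Psi$ increasing
with $\Psi''=-a\Psi'$, which gains a term of order $a\Psi'$ in the elliptic
equations. The logarithm costs a term of order $s\Psi'(s)^2\le\Psi(s)\Psi'(s)$,
where $s=|x-y|$. So $a$ has to dominate the height of $\Psi$. On the other hand,
the assumptions on $H_i$ only concern gradients larger than some $L$. If this is
ensured by asking $\Psi'\ge L$, the height of $\Psi$ grows exponentially
with~$a$. In~\cite{ln16} the conflict is resolved by first bounding the
oscillation of $\phi$, through a separate doubling of variables, and then using
that bound to localize the maximum. Both steps have to be adapted to degenerate
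equations and to systems, and the second one also to the evolution problem.
\smallskip

Our observation is that $\Psi'$ need not be large. The gradient which enters
$H_i$ has length $U\Psi'$, so it is enough that $U$ be large, and this can be
arranged for free. We take
\[
U=\phi-\min\phi+R,\qquad \Psi(s)=k(1-e^{-as}),
\]
and we choose first the height $k$, then $a$, and $R$ last. No a priori
information on $\phi$ is required. The outcome is the inequality
$U_i(x)\le e^{\Psi(|x-y|)}U_i(y)$ of Lemma~\ref{lem:harnack}, which bounds the
oscillation and the gradient at once. We use the same shift for all components,
so the coupling leaves only a term of the right sign. For~\eqref{conv} we use
the comparison principle alone: we need neither a linearized equation for the
difference of two solutions, nor limits of time translates, nor the scalar
strong maximum principle.
\smallskip

The other ingredients are known. Concave test functions go back to Ishii and
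Lions~\cite{il90}, and the weak Bernstein method to Barles~\cite{barles91}.
Barles and Souganidis~\cite{bs01} used them, separately, to prove~\eqref{conv}
for scalar equations with sublinear and with superlinear Hamiltonians. The
logarithm and the truncation of $H_i$ come from their paper. From~\cite{ln16}
we take the combination of the logarithm with an exponential test function, the
use of $s\Psi'\le\Psi$, the form of the assumptions, and the idea that
positivity spreads through whichever equation is nondegenerate. Test functions
of fixed height appear in the later paper~\cite{ln17} on scalar elliptic
equations, but the height is there dictated by an oscillation bound proved
beforehand. Our trace estimate is the analytic form of the coupling by
reflection, see Lindvall and Rogers~\cite{lr86} and Porretta and
Priola~\cite{pp13}. Our barriers are of the kind used by Krylov and
Safonov~\cite{ks81}. Gradient bounds under other structure conditions can be
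found in~\cite{at15,barles17,blt17}, and Cagnetti, Gomes, Mitake and
Tran~\cite{cgmt15} prove convergence for degenerate systems with convex
Hamiltonians by the adjoint method. No result of these papers is used below.
Besides the elementary properties of viscosity solutions, we quote only the
theorem of sums and Perron's method.
\smallskip

Section~\ref{sec:grad} contains the gradient bound and compares our assumptions
with those of~\cite{ln16}. Section~\ref{sec:ltb} treats the ergodic problem,
the convergence, and the extension to fully nonlinear systems. Two standard
facts are proved in the appendix. Statements of~\cite{ln16} are numbered as in
its arXiv version.

\section{Gradient bounds for nonlinear systems}\label{sec:grad}

Functions on $\T^N$ are identified with periodic functions on $\R^N$, and
solutions are understood in the viscosity sense. Matrices carry the operator
norm. The minimum and the maximum of a vector-valued function are taken over
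both $x$ and $i$. Throughout the paper,
\begin{equation}\label{basic}
\left\{
\begin{array}{l}
A_i=\sigma_i\sigma_i^T,\quad \sigma_i\in W^{1,\infty}(\T^N;\R^{N\times N}),
\quad H_i\in C(\T^N\times\R^N),\\[1mm]
d_{ij}\le0\ \text{ for }j\ne i,\qquad \sum_j d_{ij}=0,
\end{array}\right.
\end{equation}
and $\cD$ is irreducible: any $i$ can be joined to any $j\neq i$ by a chain
with $d_{ii_1}d_{i_1i_2}\cdots d_{i_lj}\ne0$. The scalar case is $m=1$, $\cD=0$.
We write $|\sigma_{i,x}|_\infty$ for the Lipschitz constant of $\sigma_i$ and set
\[
\cH:=\max_{i,x}|H_i(x,0)|,\qquad
\kappa_i:=N|\sigma_{i,x}|_\infty^2+2|\sigma_i|_\infty|\sigma_{i,x}|_\infty.
\]

\subsection{Gradient bounds for elliptic and degenerate equations}

Our structure assumption is the following.
\smallskip

\noindent{\bf (H)} There are $L\ge1$ and $\nu>0$ such that each index $i$
satisfies one of the two conditions
\begin{align}
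&A_i\ge\nu I\quad\text{and}\quad
\frac{H_i(x,\lambda p)}{\lambda}-H_i(y,p)\ge-L|p|,\tag{E}\label{E}\\
&\frac{H_i(x,\lambda p)}{\lambda}-H_i(y,p)\ge
\Big(1-\frac1\lambda\Big)\cH+\kappa_i|p|\log\lambda,\tag{S}\label{S}
\end{align}
for all $x,y\in\R^N$, $|p|\ge L$ and $\lambda\ge e^{L|x-y|}$.
\smallskip

Condition~\eqref{E} describes the elliptic equations and~\eqref{S} the
superlinear, possibly degenerate ones. By Remark~\ref{rem:hyp}, the next result
contains Theorems~2.2, 2.6 and~3.1 of~\cite{ln16}.

\begin{thm}\label{thm:grad}
Assume {\rm(H)}. For every $\e>0$, the system~\eqref{AE} has a unique continuous
solution $\phi^\e$. There is a constant $K$, independent of $\e$, such that
\[
\max_i|D\phi^\e_i|_\infty\le K\qquad\text{and}\qquad
\max\phi^\e-\min\phi^\e\le K.
\]
\end{thm}

Solutions will be obtained by truncation. For $0<n\le+\infty$, let $\pi_n$ be
the projection on the ball $\{|p|\le n\}$, with $\pi_\infty$ the identity. Let
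$F_i^n$ be the operator $F_i$ with $H_i(x,p)$ replaced by $H_i(x,\pi_np)$. For
finite $n$, the truncated systems obey the comparison principle and have
continuous solutions (Proposition~\ref{prop:std}). A function which is
$n$-Lipschitz in $x$ solves a system for $F^n$ if and only if it solves it for
$F$, since its test functions have gradients of length at most $n$.

We now fix the test function
\[
\Psi(s):=k(1-e^{-as}),\qquad k:=2L\sqrt N,\qquad a\ge1.
\]
It is concave and $\Psi(\sqrt N)\ge k/2$. Hence, whatever the value of $a$,
\begin{equation}\label{psi}
\Psi''=-a\Psi',\qquad 0<\Psi'\le ka,\qquad s\Psi'\le\Psi\le k,
\qquad \Psi(s)\ge Ls\ \text{ for }s\le\sqrt N.
\end{equation}
Let $C_0$ be the constant of Lemma~\ref{lem:trace}, which depends only on $N$,
$\nu$ and the $\sigma_i$. We choose $a$, and then $R$, so that
\begin{equation}\label{aR}
2\nu a\ge L+\cH+C_0\sqrt N+2k\max_i|\sigma_i|_\infty|\sigma_{i,x}|_\infty,
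\qquad R:=\frac{L}{\Psi'(\sqrt N)}.
\end{equation}
All our Lipschitz estimates come from the following lemma.

\begin{lem}[Harnack inequality]\label{lem:harnack}
Assume {\rm(H)}. Let $\e\ge0$, $f\in\R$ and $0<n\le+\infty$. Let
$U\in C(\T^N\times[0,T])^m$ satisfy $R\le U_i\le n/(ka)$ and
\[
\partial_tU_i+\e U_i+F_i^n[U]=f\ \text{ in }\T^N\times(0,T),\qquad1\le i\le m.
\]
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $f>-\cH$ and $U$ does not depend on $t$;
\item[(b)] $f\ge-\cH$ and each $\log U_i(\cdot,0)$ is $1$-Lipschitz.
\end{itemize}
Then $U_i(x,t)\le e^{\Psi(|x-y|)}U_i(y,t)$ for all $i,x,y,t$. In particular, at
each time,
\begin{equation}\label{harnack}
\max U_i\le e^k\min U_i\qquad\text{and}\qquad |DU_i|_\infty\le ka\max U_i\le n.
\end{equation}
\end{lem}

\begin{proof}
{\it 1. The maximum point.} The functions $w_i=\log U_i$ solve
\begin{equation}\label{eqw}
\partial_tw_i+\e-\tr(A_iD^2w_i)-|\sigma_i^TDw_i|^2
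+\frac{H_i(x,\pi_n(U_iDw_i))-f}{U_i}+\sum_jd_{ij}\frac{U_j}{U_i}=0.
\end{equation}
Suppose that the conclusion fails. Then
\[
w_i(x,t)-w_i(y,t)-\Psi(|x-y|)-\frac{\eta}{T-t}
\]
has a positive supremum over $i$, $x,y\in\R^N$ and $t\in[0,T)$. Here $\eta>0$ is
small in case~(b), while in case~(a) we take $\eta=0$ and drop the time
variable. Since $w$ is periodic and $\Psi$ is increasing, the supremum is
attained at some $(i,x,y,t)$ with $0<s:=|x-y|\le\sqrt N$. In case~(b) we have
$t>0$, because $\Psi(s)\ge s$. From now on we omit $t$, and we evaluate $\Psi$
and its derivatives at $s$. Set
\[
q:=\frac{x-y}{s},\qquad \lambda:=\frac{U_i(x)}{U_i(y)},\qquad p:=U_i(y)\Psi'q.
\]
The positivity of the maximum, \eqref{psi} and the choice of $R$ give
\begin{equation}\label{range}
\log\lambda>\Psi\ge Ls,\qquad |p|\ge R\,\Psi'(\sqrt N)=L,\qquad
|p|\le|\lambda p|=U_i(x)\Psi'\le n.
\end{equation}
So (H) applies to $(x,y,p,\lambda)$, and the truncation affects neither $p$ nor
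$\lambda p$.
\smallskip

\noindent{\it 2. Viscosity inequalities.} Fix $\varrho>0$. The theorem of sums,
recalled in Section~\ref{app:sums}, provides matrices $X,Y$ with which we can
write the subsolution inequality for~\eqref{eqw} at $x$ and the supersolution
inequality at $y$. The gradient is $\Psi'q$ at both points, and the time
derivatives differ by $\eta/(T-t)^2$. We subtract the two inequalities and
examine the terms.

The terms $\e$ cancel. Since we maximized over $i$, we have
$U_j(x)/U_i(x)\le U_j(y)/U_i(y)$ for every $j$, with equality for $j=i$. The
coupling therefore gives a nonnegative contribution, which we discard. The
quadratic terms differ by at most
$2|\sigma_i|_\infty|\sigma_{i,x}|_\infty s\Psi'^2$. The terms containing $H_i$ and
$f$ contribute
\[
\frac{\Delta+(1-1/\lambda)f}{U_i(y)},\qquad\text{where }\
\Delta:=\frac{H_i(x,\lambda p)}{\lambda}-H_i(y,p).
\]
Dividing by $\Psi'$ and recalling that $U_i(y)\Psi'=|p|$, we obtain
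\begin{equation}\label{key}
\omega+\frac{\Delta-(1-1/\lambda)\cH}{|p|}
\le\frac{\tr(A_i(x)X-A_i(y)Y)}{\Psi'}
+2|\sigma_i|_\infty|\sigma_{i,x}|_\infty\,s\Psi',
\end{equation}
where
\[
\omega:=\frac{\eta}{(T-t)^2\,\Psi'}+\frac{(1-1/\lambda)(f+\cH)}{|p|}
\]
is positive in both cases (a) and (b), and does not depend on $\varrho$.
\smallskip

\noindent{\it 3. The contradiction.} If $i$ satisfies~\eqref{S}, we use
Lemma~\ref{lem:trace}(i), together with $s\le\Psi$ and $s\Psi'\le\Psi$.
Then~\eqref{key} gives
\[
\omega+\kappa_i\log\lambda\le\kappa_i\Psi+O(\varrho).
\]
If $i$ satisfies~\eqref{E}, we use Lemma~\ref{lem:trace}(ii), together with
$|p|\ge1$ and $s\Psi'\le k$. Then~\eqref{key} gives
\[
\omega-L-\cH\le-2\nu a+C_0\sqrt N
+2k|\sigma_i|_\infty|\sigma_{i,x}|_\infty+O(\varrho).
\]
By~\eqref{range} in the first case and by~\eqref{aR} in the second,
$\omega\le O(\varrho)$. This is false for small $\varrho$.

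Finally, \eqref{harnack} follows from $\Psi(s)\le\min\{k,kas\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
{\it 1. Existence and uniqueness.} Set $n_\e:=ka(R+2\cH/\e)$. Let $\phi$ be a
continuous solution of $\e\phi_i+F_i^n[\phi]=0$, where $n=n_\e$ or $n=+\infty$.
Testing with constants where $\max\phi$ and $\min\phi$ are attained, we get
$|\e\phi_i|\le\cH$. Hence $U:=\phi-\min\phi+R$ satisfies
\begin{equation}\label{eqU}
R\le U_i\le\frac{n_\e}{ka},\qquad
\e U_i+F_i^n[U]=f_\e:=\e(R-\min\phi)>-\cH.
\end{equation}
By Lemma~\ref{lem:harnack}(a), $U$ satisfies~\eqref{harnack}, so $\phi$ is
$n_\e$-Lipschitz. Thus~\eqref{AE} and its truncation at level $n_\e$ have the
same continuous solutions. The latter has exactly one, by
Proposition~\ref{prop:std}.
\smallskip

\noindent{\it 2. Uniform bounds.} In view of~\eqref{harnack}, it suffices to
bound each $\min U_i$ independently of $\e$. At a minimum point $x_i$ of
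$\phi_i$ we have $\e\phi_i(x_i)+H_i(x_i,0)+\sum_jd_{ij}U_j(x_i)\ge0$. Therefore
\[
|d_{ij}|\min U_j\le d_{ii}\min U_i+2\cH\qquad\text{for all }j\ne i.
\]
One of the numbers $\min U_i$ equals $R$, and irreducibility then bounds all
the others.
\end{proof}

\subsection{Comments on the assumptions and examples}

\begin{rem}[The assumptions of~\cite{ln16} imply (H)]\label{rem:hyp}
Increasing $L$ weakens both~\eqref{E} and~\eqref{S}, so the equations can be
examined one at a time. In~\cite{ln16}, conditions are imposed for all
$|P|\ge L$ and $\lambda\ge1+L|x-y|$. We apply them with $P=\lambda p$, where
$|p|\ge L$ and $\lambda\ge e^{L|x-y|}$.

For an elliptic equation it is assumed there that $A_i\ge\nu I$ and
$H_i=\underline H+\overline H$, with
\[
|\underline H(x,P)|\le\underline C(1+|P|),\qquad
\overline H(x,P)-\lambda\overline H(y,P/\lambda)\ge-\overline C|P|.
\]
This gives $H_i(x,\lambda p)/\lambda-H_i(y,p)\ge-(4\underline C+\overline C)|p|$,
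which is~\eqref{E} with a larger $L$.

For a degenerate equation it is assumed there that
\begin{equation}\label{LNdeg}
H_i(x,P)-\lambda H_i(y,P/\lambda)\ge(\lambda-1)(M\cH+\kappa_i|P|),
\end{equation}
where $M=1$ for $m=1$, $M=3$ for $m=2$, and $M\ge1$ in general. Dividing by
$\lambda$ and using $\lambda-1\ge\log\lambda$, we get~\eqref{S}.

The restriction to $|P|/\lambda\ge L$ matters. Letting $\lambda\to+\infty$ with
$P$ fixed shows that~\eqref{LNdeg}, read literally, forces $\kappa_i=0$.
Condition~\eqref{S} has no such effect, as we see next.
\end{rem}

\begin{rem}[Differential form of~\eqref{S}]\label{rem:diff}
Condition~\eqref{S} says exactly that $\Phi(x,\lambda p)\ge\Phi(y,p)$, where
$\Phi(x,p)=(H_i(x,p)+\cH)/|p|-\kappa_i\log|p|$. Suppose that $H_i$ is locally
Lipschitz and satisfies the condition of Barles--Souganidis type
\begin{equation}\label{BSdiff}
L\big(\langle p,D_pH_i\rangle-H_i-\cH-\kappa_i|p|\big)\ge|D_xH_i|
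\qquad\text{a.e. in }\{|p|\ge L\}.
\end{equation}
This means that $L\langle p,D_p\Phi\rangle\ge|D_x\Phi|$. So, if
$\log\lambda\ge L|x-y|$, then $\Phi$ is nondecreasing along the path
$t\mapsto(y+t(x-y),\lambda^tp)$. Indeed this holds for almost every translate
of the path in the variables $(y,p)$, and then for all of them by continuity.
Hence~\eqref{BSdiff} implies~\eqref{S}.
\end{rem}

\begin{ex}
The Hamiltonian $a_1(x)|p|^{1+\alpha}+a_2(x)|p|+\ell(x)$, with $\alpha>0$,
$a_1>0$ and Lipschitz coefficients, satisfies~\eqref{BSdiff} for large $L$,
whatever $\sigma_i$ is. If $A_i>0$, we may add to it any continuous function of
at most linear growth in $p$, or take such a function alone, and~\eqref{E}
holds. In particular,~\eqref{model} satisfies (H) when $b,\ell_1$ are continuous
and $\ell_2$ is Lipschitz.
\end{ex}

\section{Large time behavior of asymmetric systems}\label{sec:ltb}

The convergence requires two more assumptions, which are also made
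in~\cite{ln16}:
\begin{equation}\label{smp}
\left\{
\begin{array}{l}
\text{each $H_i$ is locally Lipschitz in $p$, uniformly in $x$,}\\[1mm]
\text{for every $x\in\T^N$, at least one $A_j(x)$ is positive definite.}
\end{array}\right.
\end{equation}
The second one is automatic if some equation satisfies~\eqref{E}.

\subsection{A quantitative strong maximum principle}

\begin{lem}\label{lem:smp}
Assume~\eqref{smp} and let $n,\rho\in(0,+\infty)$. There are $T,\eta>0$ with the
following property. Let $u,\tilde u$ be continuous solutions of the equations
in~\eqref{C} which are $n$-Lipschitz in $x$, and set $z=u-\tilde u$. Suppose that
$\min z(\cdot,t_0)\ge0$ and that some component of $z(\cdot,t_0)$ is at least
$\delta>0$ on a ball of radius $\rho$. Then $\min z(\cdot,t_0+T)\ge\eta\delta$.
\end{lem}

\begin{proof}
{\it 1. Barriers.} Both functions solve the system truncated at level $n$, so
$z\ge0$ for $t\ge t_0$. The truncated Hamiltonians are $C$-Lipschitz in $p$ for
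some $C\ge1$. Set
\[
\cL_ih:=\partial_th-\tr(A_iD^2h)+C|Dh|.
\]
Call $b=(b_1,\dots,b_m)$ a \emph{barrier} if it is $C^2$ and
$\cL_ib_i+\sum_jd_{ij}b_j\le0$ for all $i$. In that case
$\tilde u(x,t_1+t)+\delta b(x,t)$ is a subsolution of the truncated system,
directly from the definition. By comparison,
\begin{equation}\label{barrier}
z(\cdot,t_1)\ge\delta b(\cdot,0)\quad\Longrightarrow\quad
z(\cdot,t_1+t)\ge\delta b(\cdot,t).
\end{equation}

By~\eqref{smp} and compactness, there are $r\in(0,1/8)$ and $\nu_0>0$ such that
on each ball of radius $3r$ one of the $A_j$ is at least $\nu_0I$. We may assume
$\rho\le r$. Given $x_0$, a radius $\rho_0\le r$ and $\gamma\in\R$, let
\[
\xi:=x-x_0,\qquad g:=\rho_0^2+\gamma t-|\xi|^2,\qquad h:=(g^+)^3.
\]
We only use times at which $h$ is supported in $\{|\xi|\le3r\}$, so $h$ defines
a $C^2$ function on the torus. Initially $h\le1$, and $h=0$ outside
$B(x_0,\rho_0)$. Put $\gamma_0:=C+2\max_{i,x}\tr A_i(x)$. Where $g\le0$ we have
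$\cL_ih=0$, and where $g>0$,
\begin{equation}\label{Lh}
\cL_ih=3g^2(\gamma+2\tr A_i+2C|\xi|)-24g\langle A_i\xi,\xi\rangle
\le3(\gamma+\gamma_0)g^2-24g\langle A_i\xi,\xi\rangle.
\end{equation}
Below, $(\mathbf e_j)$ is the canonical basis of $\R^m$, $t_1\ge t_0$, and the
constants $\eta_1,\eta_2>0$ do not depend on $x_0$, $j$, $t_1$, $\delta$ or the
solutions.
\smallskip

\noindent{\it 2. From one component to all of them.} Take $\rho_0=\rho$ and
$\gamma=-\gamma_0$. Then $\cL_ih\le0$ for every $i$. For $t>0$ the matrix
$e^{-t\cD}$ has positive entries, since $-\cD$ is irreducible and nonnegative
off the diagonal. Thus $b=h\,e^{-t\cD}\mathbf e_j$ is a barrier. At time
$\tau:=\rho^2/(2\gamma_0)$ we have $g\ge\rho^2/4$ on $B(x_0,\rho/2)$.
By~\eqref{barrier},
\[
z_j(\cdot,t_1)\ge\delta\text{ on }B(x_0,\rho)\quad\Longrightarrow\quad
z_i(\cdot,t_1+\tau)\ge\eta_1\delta\text{ on }B(x_0,\rho/2)\text{ for all }i.
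\]

\noindent{\it 3. From a small ball to a larger one.} Choose $j$ with
$A_j\ge\nu_0I$ on $B(x_0,3r)$. Take $\rho_0=\rho/2$, $\gamma=9r^2-\rho_0^2$ and
$0\le t\le1$. Since $|\xi|^2\ge\rho_0^2-g$, \eqref{Lh} and Young's inequality give
\[
\cL_jh\le(3\gamma+3\gamma_0+24\nu_0)g^2-24\nu_0\rho_0^2\,g\le\beta g^3
\qquad\text{where }g>0,
\]
for some constant $\beta$. As $d_{ij}\le0$ for $i\ne j$, the function
$b=e^{-(\beta+d_{jj})t}h\,\mathbf e_j$ is a barrier. At time $1$ we have
$g\ge5r^2$ on $B(x_0,2r)$. By~\eqref{barrier},
\[
z_j(\cdot,t_1)\ge\delta\text{ on }B(x_0,\rho/2)\quad\Longrightarrow\quad
z_j(\cdot,t_1+1)\ge\eta_2\delta\text{ on }B(x_0,2r).
\]

\noindent{\it 4. Iteration.} Suppose that some component is at least $\delta$ on
$B(x_0,\rho)$. By Steps 2 and 3, after a time $\tau+1$ some component is at
least $\eta_1\eta_2\delta$ on $B(x_1,\rho)$, for any $x_1$ with $|x_1-x_0|\le r$.
Fix an integer $l\ge\sqrt N/r$. Every point of $\T^N$ can be reached in $l$ such
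moves. A last use of Step~2 proves the lemma with $T=l(\tau+1)+\tau$ and
$\eta=(\eta_1\eta_2)^l\eta_1$.
\end{proof}

\subsection{Ergodic problem}

We use the vanishing discount argument of~\cite{lpv86}.

\begin{thm}\label{thm:erg}
Assume {\rm(H)}. There is a unique $c\in\R$ for which~\eqref{Erg} has a solution
$v\in W^{1,\infty}(\T^N)^m$. Moreover $|c|\le\cH$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:grad}, the functions $U=\phi^\e-\min\phi^\e+R$ are uniformly
bounded and uniformly Lipschitz. They solve $\e U_i+F_i[U]=f_\e$ with
$|f_\e|\le\cH+\e R$, see~\eqref{eqU}. Along a sequence $\e\to0$ we have $U\to v$
uniformly and $f_\e\to c$, and $(c,v)$ solves~\eqref{Erg} by stability. If
$(c',v')$ is another Lipschitz solution, then $v-ct$ and $v'-c't$ solve the same
truncated evolution system. Their difference is bounded by comparison, so
$c=c'$.
\end{proof}

\subsection{Large time behavior result}

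The next theorem does not require (H). It contains Theorem~3.7 of~\cite{ln16}.

\begin{thm}\label{thm:ltb}
Assume~\eqref{smp}. Let $u,\tilde u$ be continuous solutions of the equations
in~\eqref{C} which are Lipschitz in $x$, uniformly for $t\ge0$. Then there is
$\ell\in\R$ such that $u_i-\tilde u_i\to\ell$ uniformly as $t\to+\infty$, for
every $i$.
\end{thm}

\begin{proof}
Let $n>0$ be a common Lipschitz constant and $z=u-\tilde u$. By comparison,
$\underline z(t):=\min z(\cdot,t)$ is nondecreasing and
$\overline z(t):=\max z(\cdot,t)$ is nonincreasing. We must show that their
limits agree. If they do not, there is $\delta>0$ with
$\overline z-\underline z\ge2\delta$ at all times. Then, at each time $t$, some
component of $z$ is at least $\underline z(t)+\delta$ on a ball of radius
$\rho=\delta/(2n)$. Lemma~\ref{lem:smp}, applied to $u$ and
$\tilde u+\underline z(t)$, gives $\underline z(t+T)\ge\underline z(t)+\eta\delta$
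for all $t$. This contradicts $\underline z\le\overline z(0)$.
\end{proof}

We can now prove the main result of~\cite{ln16}, namely its Corollary~3.8,
together with the uniqueness of $v$ in its Theorem~3.6.

\begin{cor}\label{cor:main}
Assume {\rm(H)} and let $u_0\in W^{1,\infty}(\T^N)^m$.
\begin{itemize}
\item[(i)] Problem~\eqref{C} has a unique continuous solution $u$, and
$\sup_{t\ge0}\max_i|Du_i(\cdot,t)|_\infty<+\infty$.
\item[(ii)] If~\eqref{smp} also holds, then~\eqref{conv} holds for some Lipschitz
solution $v$ of~\eqref{Erg}. Lipschitz solutions of~\eqref{Erg} are unique up to
adding the same constant to all components.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take $(c,v)$ from Theorem~\ref{thm:erg}. After adding a constant to $v$, we
may assume that $\min v=R_0:=\max\{R,\max_i|Du_{0i}|_\infty\}$. Set
\[
B:=\max_i|u_{0i}-v_i|_\infty,\qquad
n:=\max\Big\{\max_i|Dv_i|_\infty,\ ka(\max v+2B)\Big\},
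\]
and let $u$ solve~\eqref{C} truncated at level $n$. The function $v-ct$ solves the
same equations, so $|u_i+ct-v_i|\le B$ by comparison. Therefore $U:=u+ct+B$
satisfies
\[
R_0\le U_i\le\frac n{ka},\qquad \partial_tU_i+F_i^n[U]=c\ge-\cH,
\]
and $\log U_i(\cdot,0)$ is $1$-Lipschitz by the choice of $R_0$. By
Lemma~\ref{lem:harnack}(b), $u$ is $n$-Lipschitz in $x$ at all times. Hence it
solves~\eqref{C}.

Let $u'$ be any continuous solution of~\eqref{C} and let $T>0$.
Lemma~\ref{lem:harnack}(b), with $n=+\infty$ and $f=0$, applies on $[0,T]$ to
$u'$ plus a large constant. So $u'$ is Lipschitz in $x$, uniformly on $[0,T]$.
Then $u$ and $u'$ solve a common truncated problem on $[0,T]$, and they coincide.

(ii) Apply Theorem~\ref{thm:ltb} to $u$ and $v-ct$, and replace $v$ by $v+\ell$.
If $v'$ is another Lipschitz solution of~\eqref{Erg}, apply it to $v'-ct$ and
$v-ct$.
\end{proof}

\subsection{Extension to fully nonlinear systems}

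As in~\cite[Section~3.5]{ln16}, the results remain true for
\[
F_i[u]=\sup_{\theta\in\Theta}\big\{-\tr(A_{\theta i}(x)D^2u_i)
+H_{\theta i}(x,Du_i)\big\}+\sum_jd_{ij}u_j
\]
when the assumptions hold uniformly in $\theta$. This means the following. The
$\sigma_{\theta i}$ are uniformly bounded and uniformly Lipschitz. On bounded
sets, the $H_{\theta i}$ are uniformly bounded and equicontinuous. The norms in
$\cH$, $\kappa_i$ and~\eqref{aR} include a supremum over $\theta$, and each $i$
satisfies~\eqref{E} for all $\theta$ or~\eqref{S} for all $\theta$.
In~\eqref{smp}, the Lipschitz constants do not depend on $\theta$, and
$A_{\theta j}(x)\ge\nu_j(x)I$ for continuous $\nu_j\ge0$ with $\sum_j\nu_j>0$.

Only the subtraction of viscosity inequalities, in Lemma~\ref{lem:harnack} and
in Proposition~\ref{prop:std}, is affected. There we choose a $\theta$ which
realizes the supremum in the supersolution inequality up to an error $\varrho$,
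and we use the same $\theta$ in the subsolution inequality. The estimates that
follow are uniform in $\theta$. The tests with constants and the barrier
inequalities hold for every $\theta$, so they pass to the supremum.

\section{Appendix}

\subsection{The theorem of sums and the trace estimates}\label{app:sums}

We use~\cite[Theorems~3.2 and~8.3]{cil92} in the following form. Let $w$ be upper
semicontinuous and $\tilde w$ lower semicontinuous. Suppose that
$w(x)-\tilde w(y)-\varphi(x-y)$ has a local maximum at $(x,y)$, with $\varphi$ of
class $C^2$ near $x-y$, and set $Z=D^2\varphi(x-y)$. Then for each $\varrho>0$
there are symmetric matrices $X,Y$ such that
$(D\varphi(x-y),X)\in\overline J^{2,+}w(x)$,
$(D\varphi(x-y),Y)\in\overline J^{2,-}\tilde w(y)$ and
\begin{equation}\label{sums}
\langle X\zeta,\zeta\rangle-\langle Y\zeta',\zeta'\rangle
\le\langle(Z+2\varrho Z^2)(\zeta-\zeta'),\zeta-\zeta'\rangle
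\qquad\text{for all }\zeta,\zeta'\in\R^N.
\end{equation}
Suppose instead that $w,\tilde w$ are a subsolution and a supersolution of
parabolic equations, and that $w(x,t)-\tilde w(y,t)-\varphi(x-y)-\eta/(T-t)$ has a
local maximum with $0<t<T$. Then the same holds with parabolic semijets, whose
time components differ by $\eta/(T-t)^2$.

\begin{lem}\label{lem:trace}
Let $\Psi$ be smooth, increasing and concave, and let $s=|x-y|>0$. Let $X,Y$
satisfy~\eqref{sums} with $\varphi=\Psi(|\cdot|)$, and set
$\mathcal T=\tr(A_i(x)X-A_i(y)Y)$. Then
\begin{itemize}
\item[(i)] $\mathcal T\le N|\sigma_{i,x}|_\infty^2\,s\Psi'(s)+O(\varrho)$;
\item[(ii)] if $A_i\ge\nu I$, then
$\mathcal T\le2\nu\Psi''(s)+C_0\,s\Psi'(s)+O(\varrho)$, where $C_0$ depends only
on $N$, $\nu$ and $\max_j\|\sigma_j\|_{W^{1,\infty}}$.
\end{itemize}
\end{lem}

\begin{proof}
With $q=(x-y)/s$, we have
$Z=\Psi''q\otimes q+(\Psi'/s)(I-q\otimes q)\le(\Psi'/s)I$. In~\eqref{sums}, take
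for $\zeta$ and $\zeta'$ corresponding columns of $\sigma_i(x)$ and $\sigma_i(y)$,
and sum over the $N$ columns. This gives~(i).

For (ii), write $A_i=\frac\nu2I+\varsigma^2$ with
$\varsigma=(A_i-\frac\nu2I)^{1/2}$. The matrix $\varsigma$ is Lipschitz in $x$,
because the square root is Lipschitz on symmetric matrices bounded below by
$\frac\nu2I$. The part $\varsigma^2$ is estimated as in~(i). For the other part,
use~\eqref{sums} with $\zeta=-\zeta'=q$, and then with $\zeta=\zeta'$ running
through an orthonormal basis of $q^\perp$. The sum gives
$\tr(X-Y)\le4\Psi''+O(\varrho)$.
\end{proof}

\subsection{Comparison and existence for truncated systems}

The following facts are classical and do not use (H).

\begin{prop}\label{prop:std}
Let $n<+\infty$.
\begin{itemize}
\item[(i)] For $\e>0$, the system $\e\phi_i+F_i^n[\phi]=0$ has a unique continuous
solution.
\item[(ii)] Let $u$ be a bounded upper semicontinuous subsolution and $\tilde u$
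a bounded lower semicontinuous supersolution of $\partial_tu_i+F_i^n[u]=0$ on
$\T^N\times[0,T)$. Then $\max(u-\tilde u)(\cdot,t)\le\max(u-\tilde u)(\cdot,0)$
for $t<T$.
\item[(iii)] The system in {\rm(ii)} has a continuous solution on
$\T^N\times[0,+\infty)$ for every continuous initial datum.
\end{itemize}
\end{prop}

\begin{proof}
{\it 1. Comparison.} The truncated Hamiltonians have a modulus of continuity
$\omega_n$ in $x$ which is uniform in $p$. Let $\phi,\tilde\phi$ be a
semicontinuous subsolution and supersolution of the system in~(i). Maximize
$\phi_i(x)-\tilde\phi_i(y)-\frac\alpha2|x-y|^2$ over $i,x,y$. At the maximum
point, $\alpha|x-y|^2\to0$ as $\alpha\to+\infty$, and
$\sum_jd_{ij}(\phi_j(x)-\tilde\phi_j(y))\ge0$. We use~\eqref{sums} with
$Z=\alpha I$ and $\varrho=1/\alpha$ on the columns of $\sigma_i(x)$ and
$\sigma_i(y)$. The viscosity inequalities give
\[
\e\max(\phi-\tilde\phi)\le\e(\phi_i(x)-\tilde\phi_i(y))
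\le3N|\sigma_{i,x}|_\infty^2\,\alpha|x-y|^2+\omega_n(|x-y|)\longrightarrow0.
\]
So $\phi\le\tilde\phi$. For (ii), add a constant to $\tilde u$ so that
$\max(u-\tilde u)(\cdot,0)=0$, and subtract $\eta/(T-t)$ from the function to be
maximized. If (ii) fails, then for small $\eta$ and large $\alpha$ the maximum is
attained at a positive time. The same computation gives $\eta/T^2\le o(1)$, which
is absurd.
\smallskip

\noindent{\it 2. Existence.} Perron's method for monotone systems~\cite{ik91}
states the following. Between a continuous subsolution and a continuous
supersolution lying above it, there is a function whose upper semicontinuous
envelope is a subsolution and whose lower semicontinuous envelope is a
supersolution. For (i) we apply it with the constants $\pm\cH/\e$. For (iii) with
smooth $u_0$ we apply it with $u_0\pm Mt$, for $M$ large. In both cases the
resulting function is continuous by Step~1. Continuous initial data are reached
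by uniform approximation, using (ii) and stability.
\end{proof}

\end{document}
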